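\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hfill $\Box$ \smallskip}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rr}{\mathsf{R}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\hP}{\hat\Phi}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
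\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}

\title[Singular Sets of Invariant Densities]{Singular sets of invariant densities for systems with random switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the invariant densities of a randomly switched system fail to be smooth, for generic Morse--Smale vector fields in any dimension and for arbitrary switching rates. Singularities start on unstable manifolds and travel along a countable family of critical switching trajectories. For every $k$, the densities are $\Cs^k$ outside a closed null set. After almost every time change of the fields, their singular support is exactly the closure of the union of these trajectories. For two linear spirals in the plane, this closure can be a fractal or the whole support.
\end{abstract}

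\maketitle

\section{Introduction}

This paper locates the singularities of invariant densities for systems with random switching in dimension two and higher. In such a system, a point follows one of finitely many smooth vector fields, and the driving field is replaced at random times. H\"ormander's bracket condition makes invariant measures absolutely continuous \cite{BH,BLMZ}. It does not make the densities smooth, because a long wait between two switches allows a single flow to compress mass.

On the real line, Bakhtin, Hurth and Mattingly \cite{BHM} proved that the densities are smooth away from the zeros of the fields, whatever the switching rates. In higher dimension, a singularity produced by one field is carried elsewhere by the others. Malrieu \cite[Open question 4]{Malrieu} asked what can then be said about smoothness. Bakhtin, Hurth, Lawley and Mattingly \cite[Section 1]{BHLM21} singled out the problem of characterizing the singularities of a generic system and proving smoothness away from them. We solve this problem for Morse--Smale fields in every dimension, and hence for generic systems on closed orientable surfaces.

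The answer is as follows. Take a zero or a closed orbit of one of the fields that lies in the support of the invariant measure. Start on its unstable manifold and follow finitely many of the flows for positive times. The endpoint is a smooth function of the starting point and the times. Let $\Zc$ be the set of critical values of all these functions; it is a null set by Sard's theorem. For generic Morse--Smale fields, for all rates and for every $k$, the densities are $\Cs^k$ outside a closed set contained in $\Zc$ (Theorem~\ref{thm:smooth}). For almost every choice of the speeds at which the fields traverse their orbits, the singular support is equal to the closure of $\Zc$, and we also identify the wave front set (Theorem~\ref{thm:main}).

On a surface, $\Zc$ is made of trees. The roots are the sinks, the attracting cycles and the unstable separatrices. A new branch starts wherever another field is parallel to the one being followed. The closure of such a tree can be large. In the example that prompted Malrieu's question, the singular support has Hausdorff dimension $1+\ln 2/\pi$ for all switching rates. If the rotation in that example is made five times faster, the densities are not $\Cs^\infty$ on any open subset of their support (Theorem~\ref{thm:spirals}).

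Earlier results in higher dimension concern special systems or global regularity. Smoothness at all rates was proved in \cite{BHLM18} for two transversal fields on the torus that have smooth invariant densities and no closed orbits. Bena\"im and Tough \cite{BT2} allowed closed orbits and gave a condition for $\Cs^k$ regularity in terms of Floquet exponents. In \cite{BT1}, they showed in any dimension that the densities are lower semicontinuous and can be unbounded for slow switching. They also proved $\Cs^k$ regularity for fast switching when the fields and their first brackets span. Bena\"im and Bichard \cite{BB} found explicit rates that give $\Cs^k$ regularity for pairs of stable affine fields. For one such pair in the plane, \cite{BHLM21} studies where the densities are bounded.

Our proofs treat the Fokker--Planck equations microlocally. For smoothness, we use that each switch gains a fixed fraction of a derivative. Every singularity can therefore be traced to the infinite past through finitely many switches (Theorem~\ref{thm:rays}, which needs no hyperbolicity). Gains of this kind are known for Radon transforms \cite{CNSW} and for hyperbolic systems with crossing characteristics, where Rozenblum and Kamotski--Ruzhansky used them to follow singularities along broken bicharacteristics in finite time (see \cite{KR}). To control the infinite past, we adapt the radial source estimates of hyperbolic dynamics \cite{DZ,GBL}. The role of the conormals of stable and unstable manifolds for a single Morse--Smale flow was established in \cite{DR}.

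For the converse, one has to exclude cancellations among infinitely many trajectories. We let the rates vanish on thin tubes, so that a single trajectory is isolated, and return to positive rates by analytic continuation. Potential theory is used in this way to pass from one example to almost all parameters in \cite{PM,Christiansen}. The lemma that carries a singularity through a switch belongs to the theory of non-involutive double characteristics \cite{Hanges}.

Section~\ref{sec:definitions} fixes the setting and Section~\ref{sec:results} states the theorems. Three local lemmas are formulated in Section~\ref{sec:local} and applied in Section~\ref{sec:smoothness} to prove Theorems~\ref{thm:rays} and~\ref{thm:smooth}. Section~\ref{sec:generic} describes the geometry of generic systems. It is needed in Section~\ref{sec:singular}, where we prove Theorems~\ref{thm:main} and~\ref{thm:spirals}. The proofs of two of the local lemmas are deferred to Section~\ref{sec:lemmas}.

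\section{Definitions and Notation} \label{sec:definitions}

Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, let $S=\{1,\dots,n\}$ with $n\ge2$, and let $D=(u_i)_{i\in S}$ be $\Cs^\infty$ vector fields on $M$ with flows $\Phi_i^t$. For $\ibf=(i_1,\dots,i_m)$ and $\tbf\in\R_+^m=(0,\infty)^m$, put $\Phi_\ibf^\tbf=\Phi_{i_m}^{t_m}\circ\dots\circ\Phi_{i_1}^{t_1}$. We consider the Markov process $(X,A)$ on $M\times S$ in which $X$ follows $u_{A_t}$ and $A$ jumps from $i$ to $j\ne i$ at rate $\lambda_{i,j}(X_t)$. The rates are smooth positive functions, for instance constants, and $\lambda_i=\sum_{j\ne i}\lambda_{i,j}$.

We use the Riemannian volume to regard measures as generalized functions. A probability measure $\mu$ on $M\times S$ is invariant if and only if its components $\rho_i=\mu(\cdot\times\{i\})$, called the invariant densities, solve the Fokker--Planck equations
\begin{equation} \label{f:FP}
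P_i\rho_i=\bar\rho_i, \qquad\text{where}\quad P_if:=\dv(fu_i)+\lambda_if,\quad \bar\rho_i:=\sum_{j\ne i}\lambda_{j,i}\rho_j .
\end{equation}
Compactly supported invariant measures on $\R^d$ fit into this setting: change the fields and rates outside a large ball and compactify.

We say that {\bf condition (H)} holds at $x$ if, for all $i\ne j$, the Lie algebra generated by $u_i$ and $u_j$ spans $T_xM$. For two fields, this is the usual H\"ormander condition. By Krener's theorem \cite{Krener}, it implies that for some $\ibf$ the map $\tbf\mapsto\Phi^\tbf_\ibf(x)$ is a submersion at arbitrarily small $\tbf$ with positive entries. The same is true for the reversed fields.

A {\bf minimal set} is a nonempty closed set $\Gamma\subset M$ that is forward invariant under all the flows and has no proper subset of this kind. Suppose that (H) holds everywhere. Then a minimal set is the closure of its interior, so there are at most countably many. Each carries exactly one invariant probability measure, and these are the ergodic measures of the process \cite{BCL,BT2}. We speak of the invariant densities of $\Gamma$.

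Let $S^*M$ be the bundle of nonzero covectors $z=(x,\xi)$ modulo positive multiples. We identify it with the unit covectors and say that $z$ lies over $x$. The wave front set $\WF(f)$ of a distribution is a closed subset of $S^*M$ whose projection to $M$ is the singular support. A diffeomorphism $\psi$ acts on covectors by $\hat\psi(x,\xi)=(\psi(x),\xi\circ D\psi(x)^{-1})$. Put
\[
p_i(x,\xi):=\xi(u_i(x)),\qquad \Sigma_i:=\{p_i=0\}\subset S^*M .
\]
The lifted flow $\hP_i^t$ is the Hamiltonian flow of $p_i$ and preserves $\Sigma_i$. Its generator $H_i$ maps the function $\xi(v(x))$ to $\xi([u_i,v](x))$.

A {\bf ray} with $m\ge0$ breaks consists of states $i_0,\dots,i_m$ with $i_l\ne i_{l-1}$ and of points $z_1,\dots,z_{m+1}\in S^*M$ such that $z_1\in\Sigma_{i_0}$ and
\[
z_l\in\Sigma_{i_l},\qquad z_{l+1}=\hP_{i_l}^{t_l}(z_l)\ \text{ for some } t_l>0\qquad(1\le l\le m).
\]
We view it as the curve made of the {\bf tail} $\{\hP_{i_0}^{-t}(z_1):t\ge0\}$ and the $m$ segments from $z_l$ to $z_{l+1}$. It ends at $z_{m+1}$. A ray is thus a switching trajectory with an infinite past, together with a transported covector that always annihilates the driving field.

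A {\bf critical element} of a vector field is a zero or a closed orbit. The field is Morse--Smale if its nonwandering set consists of finitely many hyperbolic critical elements $\Lambda$ whose stable and unstable manifolds $W^s(\Lambda)$, $W^u(\Lambda)$ intersect transversally. Each $\Lambda$ is an attractor, a repeller or a saddle. Let $\Mf$ be the set of systems $D$ all of whose fields are Morse--Smale, with the $\Cs^\infty$ topology. It is open and nonempty, and by Peixoto's theorem it is dense if $M$ is an orientable surface. We refer to \cite{PdM} for these and other standard facts.

For a submanifold $Y$, let $N^*Y\subset S^*M$ be the set of covectors over $Y$ that annihilate $TY$. It has dimension $d-1$ if $\dim Y<d$, and is empty otherwise. For $D\in\Mf$, let
\[
\Nc_i^u:=\bigcup_\Lambda N^*W^u(\Lambda),\qquad \Nc_i^s:=\bigcup_\Lambda N^*W^s(\Lambda),
\]
where $\Lambda$ runs over the critical elements of $u_i$. Both sets are invariant subsets of $\Sigma_i$. A {\bf ray from} $\Lambda$ is a ray for which $\Lambda$ is a critical element of $u_{i_0}$ and $z_1\in N^*W^u(\Lambda)$. For a minimal set $\Gamma$, let $\Wc_\Gamma$ be the set of endpoints of rays from critical elements contained in $\Gamma$, and let $\Zc_\Gamma$ be its projection to $M$. By the chain rule, $\Zc_\Gamma$ is the union over $\Lambda\subset\Gamma$, $m\ge0$ and $\ibf$ of the sets of critical values of the maps
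\begin{equation} \label{f:endpoint}
W^u(\Lambda)\times\R_+^m\to M,\qquad (y,\tbf)\mapsto\Phi_\ibf^\tbf(y).
\end{equation}

A {\bf time change} of $D$ is a system $(e^{g_i}u_i)_{i\in S}$ with $g\in\Cs^\infty(M,\R^n)$. It has the same minimal sets and the same sets $\Wc_\Gamma$ as $D$. We use ``almost every $g$'' in the sense of prevalence \cite{HSY}: the exceptions lie in a shy set, that is, a Borel set all of whose translates are null for some compactly supported probability measure. Countable unions of shy sets are shy, and shy sets have dense complement.

\section{Main results} \label{sec:results}

\subsection{Smoothness away from rays}

The first theorem makes no assumption on the dynamics of the individual fields.

\begin{theorem} \label{thm:rays}
Let $\mu$ be an invariant measure, and assume (H) on the support $\Gamma$ of $\mu(\cdot\times S)$. For every $k$, there is a number $m(k)$, depending on $D$ and $\Gamma$ but not on the rates, with the following property. If no ray that lies over $\Gamma$ and has at most $m(k)$ breaks ends over $x$, then all $\rho_i$ are $\Cs^k$ near $x$.
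\end{theorem}

\begin{example} \rm
The fields $Bx$ and $B(x-(1,1))$ on $\R^2$, with $B$ diagonal and with distinct negative entries, are the subject of \cite{BHLM21}. A bounded tail lies over one of the two zeros. The fields are parallel only on the diagonal, and the orbit of one field that starts at the zero of the other never returns to it. Rays over $\Gamma$ therefore end over these two orbits, which form the boundary of $\Gamma$. So the densities are $\Cs^\infty$ in the interior of $\Gamma$, as conjectured in \cite{BHLM21}.
\end{example}

If $\Gamma=M$, a ray ends over every point, and we need to know which tails can carry singularities. For $D\in\Mf$, we say that {\bf condition (T)} holds if no ray from a critical element ends in $\bigcup_i\Nc_i^s$. Equivalently, the maps \eqref{f:endpoint} are transversal to all stable manifolds. Conditions (H) and (T) are invariant under time changes.

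\begin{theorem} \label{thm:smooth}
Let $D\in\Mf$ satisfy (T), and (H) at every point. For any rates, any minimal set $\Gamma$ and any $k$, the invariant densities of $\Gamma$ are $\Cs^k$ outside a closed set of measure zero. Over each point of this set ends a ray from a critical element in $\Gamma$ with at most $m(k)$ breaks. Moreover, $\WF(\rho_i)\subset\overline{\Wc_\Gamma}$ for all $i$.
\end{theorem}

\subsection{The singular set of a generic system}

Our main theorem says that these hypotheses are generic and that the inclusion is typically an equality.

\begin{theorem} \label{thm:main}
There is a residual set $\Gf\subset\Mf$ with the following properties.
\begin{enumerate}
\item Every $D\in\Gf$, and hence every time change of it, satisfies the hypotheses of Theorem~\ref{thm:smooth}.
\item Fix $D\in\Gf$ and any rates. For almost every time change of $D$, the invariant densities of every minimal set $\Gamma$ satisfy
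\[
\WF(\rho_i)=\overline{\Wc_\Gamma}\qquad\text{and}\qquad \ssupp\rho_i=\overline{\Zc_\Gamma},\qquad i\in S.
\]
\end{enumerate}
\end{theorem}

\begin{remark} \rm \label{rm:time}
The singular set of a typical system thus depends only on the phase portraits of its fields. Instead of changing time, one may keep $D$ and replace $\lambda_{i,j}$ with $\theta_i\lambda_{i,j}$, where $\theta_i=e^{-g_i}$. Indeed, by \eqref{f:FP}, if $(\rho_i)$ is invariant for these rates, then a multiple of $(\theta_i\rho_i)$ is invariant for the time change.
\end{remark}

\begin{remark} \rm
We do not claim equality for every time change, and we do not compute the order of the singularities. For $d\ge3$, the set $\Mf$ is not dense, and outside it we only have Theorem~\ref{thm:rays}.
\end{remark}

\subsection{Two linear spirals}

In the following example, no time change is needed. Identify $\R^2$ with $\C$, let $\omega>0$, and put
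\[
\alpha=-1+\sqrt{-1}\,\omega,\qquad u_1(x)=\alpha x,\qquad u_2(x)=\alpha(x-1),\qquad\gamma=e^{-\pi/\omega}.
\]
For constant rates, there is a unique invariant measure, and its support is compact \cite{BB}. At time $\pi/\omega$, the flows act on $\R$ by $T_1x=-\gamma x$ and $T_2x=1+\gamma-\gamma x$. Let $K\subset\R$ be the nonempty compact set with $K=T_1K\cup T_2K$, and let
\[
\Kc:=\{\Phi_i^t(x):\ x\in K,\ 0\le t\le\pi/\omega,\ i=1,2\}.
\]

\begin{theorem} \label{thm:spirals}
Assume that $\gamma<\frac12$ or that $\gamma$ is transcendental. For all constant rates, $\ssupp\rho_1=\ssupp\rho_2=\Kc$. If $\gamma<\frac12$, this set has Hausdorff dimension $1+\omega\ln2/\pi$. If $\gamma>\frac12$, it is the whole support.
\end{theorem}

Malrieu's example is $\omega=1$. For $\omega=5$, the number $\gamma$ exceeds $\frac12$, and it is transcendental because $e^\pi$ is.

\section{Transport of regularity} \label{sec:local}

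We measure regularity with the semiclassical calculus \cite{Zworski}. For $a\in\Cs_c^\infty(T^*M\setminus0)$, let $\Op_h(a)$ be the operator $a(x,-\sqrt{-1}\,h\partial_x)$, defined with a fixed atlas and partition of unity. It is bounded on every $L^q$, $1\le q\le\infty$, uniformly in $h\in(0,1]$.

Fix $q\in(1,2]$ and put $\kappa=d(1-1/q)$. The {\bf exponent} $s_f(z)$ of a distribution $f$ at $z\in S^*M$ is the supremum of all $\sigma$ such that $\|\Op_h(a)f\|_q=O(h^\sigma)$ as $h\to0$, for some $a$ with $a(z)\ne0$. For $q=2$, this is the usual microlocal Sobolev exponent. The following properties are consequences of the elliptic parametrix construction, Bernstein's inequality and the change of variables formula.

\begin{enumerate}[(E1)]
\item The function $s_f$ is lower semicontinuous. If $s_f>\sigma$ on $\supp a$, then $\|\Op_h(a)f\|_q=O(h^\sigma)$.
\item If $f$ is a finite measure, then $\|\Op_h(a)f\|_q=O(h^{-\kappa})$. If $s_f>k+d$ at all points over $x$, then $f$ is $\Cs^k$ near $x$. The set $\{s_f<\infty\}$ does not depend on $q$, and its closure is $\WF(f)$.
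\item Multiplication by a smooth function does not lower the exponent. Outside $\Sigma_i$, we have $s_f=s_{P_if}+1$.
\item The operator $e^{-tP_i}$ is the pushforward under $\Phi_i^t$ multiplied by a smooth positive function, and the exponent of $e^{-tP_i}f$ is $s_f\circ\hP_i^{-t}$.
\end{enumerate}

We often use Duhamel's formula
\begin{equation} \label{f:Duhamel}
f=e^{-TP_i}f+\int_0^Te^{-tP_i}P_if\,dt .
\end{equation}
A {\bf $\delta$-average} along $u_i$ is an operator $Q=\int c(t)e^{-tP_i}\,dt$, where $c$ has bounded variation and is supported in $[-\delta,\delta]$. Integration by parts gives
\begin{equation} \label{f:average}
P_iQ=QP_i=\int e^{-tP_i}\,dc(t).
\end{equation}

Let $\mu$ be as in Theorem~\ref{thm:rays}, and write $s_i:=s_{\rho_i}$ and $s:=\min_is_i$. By \eqref{f:FP} and (E3),
\begin{equation} \label{f:elliptic}
s_i\ge s+1\quad\text{outside }\Sigma_i .
\end{equation}
The first lemma expresses the gain from one switch.

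\begin{lemma} \label{lm:gain}
There is an $\epsilon>0$, depending only on $q$, $D$ and $\Gamma$, with the following property. If $s>\sigma$ on a compact set $Z\subset S^*M$, then for small $\delta$, for all $i$ and for every $\delta$-average $Q$ along $u_i$, the exponent of $Q\bar\rho_i$ is at least $\sigma+\epsilon$ on $Z$.
\end{lemma}

\begin{lemma} \label{lm:propagation}
If $\sigma<s(z)$, then $t\mapsto\min\{s_i(\hP_i^tz),\sigma+\epsilon\}$ is constant near $t=0$.
\end{lemma}

\bpf For small $|t|$, formula \eqref{f:Duhamel} and Lemma~\ref{lm:gain} show that $\rho_i-e^{-tP_i}\rho_i$ has exponent at least $\sigma+\epsilon$ at $z$. Now use (E4).
\epf

The third lemma says that, at a transversal crossing of $\Sigma_i$ and $\Sigma_j$, a singularity must be visible along the orbit of $H_i$. In it, $\lambda_i$ and $\lambda_j$ may be arbitrary smooth functions.

\begin{lemma} \label{lm:branching}
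Let $z\in\Sigma_i\cap\Sigma_j$ lie over $x$, with $H_jp_i(z)\ne0$. Let $f$ and $g$ be distributions such that $P_if=bg$ and $P_jg=b'f$ near $x$, where $b$, $b'$ are smooth and $b(x)\ne0$. Then the following statements hold for small $t>0$.
\begin{enumerate}
\item If both points $\hP_i^{\pm t}z$ lie outside $\WF(f)$, then $z\notin\WF(f)\cup\WF(g)$.
\item If $s_f=\infty$ at both points, then $s_f(z)=s_g(z)=\infty$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lm:gain} and~\ref{lm:branching} are proved in Section~\ref{sec:lemmas}.

\section{Smoothness of the densities away from rays} \label{sec:smoothness}

\begin{lemma} \label{lm:tracing}
If $s(z)<\infty$, then $z$ is the endpoint of a ray with at most $2(s(z)+d)/\epsilon$ breaks, such that $s\le s(z)$ on the ray and $s_{i_0}\le s(z)$ on its tail.
\end{lemma}

\bpf Choose $i$ with $s_i(z)=s(z)$. By \eqref{f:elliptic}, $z\in\Sigma_i$. Let $\sigma=s(z)-\epsilon/2$, and let $t_*$ be the infimum of the times $t>0$ with $s(\hP_i^{-t}z)\le\sigma$. By (E1), $t_*$ is positive, and it is attained if it is finite. By Lemma~\ref{lm:propagation}, $\min\{s_i(\hP_i^{-t}z),\sigma+\epsilon\}$ is locally constant on $[0,t_*)$. Hence $s_i(\hP_i^{-t}z)=s(z)$ on this interval.

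If $t_*=\infty$, we have found the tail. Otherwise, we repeat the argument at $\hP_i^{-t_*}z$, where $s$ is smaller by at least $\epsilon/2$. Since $s\ge-d$, there are at most $2(s(z)+d)/\epsilon$ repetitions. Merging consecutive pieces with the same state gives the ray.
\epf

\bpf[Proof of Theorem~\ref{thm:rays}] Take $q=2$. If some $\rho_i$ is not $\Cs^k$ near $x$, then $s(z)\le k+d$ for some $z$ over $x$. The ray from Lemma~\ref{lm:tracing} has at most $m(k):=2(k+2d)/\epsilon$ breaks. It lies over $\Gamma$ because $s$ is finite on it.
\epf

For the rest of this section, let $D\in\Mf$. The next lemma describes the lifted flow (compare \cite{DR}). Its proof is the classical argument for linear flows without bounded orbits \cite{Mane}.

\begin{lemma} \label{lm:dynamics}
The sets $\Nc_i^u$ and $\Nc_i^s$ are compact and disjoint. As $t\to\infty$, we have $|\hP_i^{-t}z|/|z|\to\infty$, and $\hP_i^{-t}z$ approaches $\Nc_i^s$ in $S^*M$, uniformly for $z$ in compact subsets of $\Sigma_i\setminus\Nc_i^u$.
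\end{lemma}

\bpf We drop the index $i$. Let $z\in\Sigma$ lie over $x\in W^s(\Lambda)$. The space $T_xW^s(\Lambda)$ is spanned by $u(x)$ and by vectors that the flow contracts, and the flow expands the quotient of $T_xM$ by this space. Thus, as $t\to\infty$, the norm $|\hP^tz|$ tends to $0$ if $z\in\Nc^s$ and to $\infty$ otherwise. The same holds in negative time with $\Nc^u$. Transversality means that $\Nc^s\cap\Nc^u=\emptyset$, so no covector in $\Sigma$ has a bounded orbit.

By compactness, there is a $T_0$ with $\max_{|t|\le T_0}|\hP^tz|\ge2|z|$ on $\Sigma$. The maximum of $|\hP^tz|$ over an interval is therefore attained within $T_0$ of an endpoint, and
\begin{equation} \label{f:convex}
|\hP^tz|\le C\max\{|\hP^{t'}z|,|\hP^{t''}z|\},\qquad t'\le t\le t'' .
\end{equation}
It follows that $\Nc^s=\{z\in\Sigma:\sup_{t\ge0}|\hP^tz|\le C|z|\}$ is closed, and so is $\Nc^u$.

If $L\ge1$ and $|\hP^{-t_0}z|>CL|z|$, then \eqref{f:convex} gives $|\hP^{-t}z|>L|z|$ for all $t\ge t_0$. The hypothesis is open in $z$, so the growth is uniform on a compact set $Z\subset\Sigma\setminus\Nc^u$. Finally, let $z'$ be a limit of normalized covectors $\hP^{-t_k}z_k$ with $z_k\in Z$ and $t_k\to\infty$. By \eqref{f:convex}, $|\hP^tz'|\le C$ for all $t\ge0$, so $z'\in\Nc^s$.
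\epf

We now show that a flow creates no singularities on $\Nc_i^s$. Here it matters that $q$ can be close to $1$, since volume contraction can make $e^{-tP_i}$ grow on $L^2$. Choose an integer $L$ such that $|\dv u_i|\le L\ln2$ and $|\hP_i^{-T}z|\le2^{LT-2}|z|$ for all $i$, all covectors $z$ and all $T\ge1$. Let $\lambda_*>0$ be a lower bound for all $\lambda_i$. Then
\begin{equation} \label{f:norm}
\|e^{-TP_i}\|_{L^q\to L^q}\le e^{-\lambda_*T}2^{\kappa LT}.
\end{equation}

\begin{lemma} \label{lm:radial}
If $4^{\kappa L}<e^{\lambda_*}$, then $\min_{\Nc_i^s}s_i\ge\min_{\Nc_i^s}s+\epsilon$.
\end{lemma}

\bpf Let $-\kappa\le\sigma<\min_{\Nc_i^s}s+\epsilon$. Let $Q$ be a $\delta$-average along $u_i$, with $\delta$ small and with a smooth weight of integral $1$. Put $w=Q\rho_i$ and $g=P_iw=Q\bar\rho_i$. By \eqref{f:average}, $\rho_i-w=\tilde Q\bar\rho_i$ for another $\delta$-average $\tilde Q$. By Lemma~\ref{lm:gain}, both $g$ and $\rho_i-w$ have exponent greater than $\sigma$ on $\Nc_i^s$. It suffices to prove that $s_w\ge\sigma$ there.

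All $P_i^Nw$ are finite measures, so $\WF(w)$ and $\WF(g)$ lie in $\Sigma_i$. By Lemma~\ref{lm:dynamics} and (E1), there is then a compact neighborhood $V$ of $\Nc_i^s$, disjoint from $\Nc_i^u$, such that $s_g>\sigma$ on $\hP_i^{-t}V$ for all $t\ge0$. Let $a(x,\xi)=a_0(x,\xi/|\xi|)\beta(|\xi|)$, where $a_0$ is supported in $V$ and equals $1$ near $\Nc_i^s$, and where $\beta\in\Cs_c^\infty((\frac12,2))$ satisfies $\sum_{l\in\mathbb Z}\beta(2^{-l}\,\cdot)=1$. Put $A_k=\Op_{2^{-k}}(a)$ and $m_k=\|A_kw\|_q$.

For each large integer $T$, Lemma~\ref{lm:dynamics} shows that $\sum_{l=0}^{LT}a(x,2^{-l}\xi)=1$ near $\hP_i^{-T}(\supp a\cap\Sigma_i)$. Since $\WF(w)\subset\Sigma_i$,
\[
A_ke^{-TP_i}w=A_ke^{-TP_i}\sum_{l=k}^{k+LT}A_lw+O(2^{-kN})\quad\text{for every }N.
\]
We apply $A_k$ to \eqref{f:Duhamel} with $f=w$ and use \eqref{f:norm}. This gives
\[
m_k\le Ce^{-\lambda_*T}2^{\kappa LT}\sum_{l=k}^{k+LT}m_l+C_T2^{-k\sigma},
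\]
where $C=\sup_k\|A_k\|$ does not depend on $T$. By (E2), $M_k:=\sup_{l\ge k}2^{-l\kappa}m_l$ is finite, and
\[
M_k\le C(LT+1)e^{-\lambda_*T}4^{\kappa LT}M_k+C_T2^{-k(\sigma+\kappa)} .
\]
For large $T$, the coefficient of $M_k$ on the right is at most $\frac12$. Hence $m_k=O(2^{-k\sigma})$, and $s_w\ge\sigma$ on $\Nc_i^s$.
\epf

\bpf[Proof of Theorem~\ref{thm:smooth}] Choose $q$ so close to $1$ that Lemma~\ref{lm:radial} applies, and let $\sigma_*=\min_i\min_{\Nc_i^s}s_i$. Suppose that $s(z)<\sigma_*$, and consider the ray given by Lemma~\ref{lm:tracing}. Its tail lies in $\Nc^u_{i_0}$. Otherwise the tail would accumulate on $\Nc^s_{i_0}$ by Lemma~\ref{lm:dynamics}, and (E1) would give $\sigma_*\le s(z)$.

If $\sigma_*$ were finite, Lemma~\ref{lm:radial} would provide a point $z\in\bigcup_i\Nc_i^s$ with $s(z)<\sigma_*$. A ray from a critical element would end at $z$, contrary to (T). So $\sigma_*=\infty$, and by (E2) this remains true for $q=2$.

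Consequently, every ray given by Lemma~\ref{lm:tracing} is a ray from a critical element. That element lies in $\Gamma$ because the tail lies over $\Gamma$. Thus $\{s<\infty\}\subset\Wc_\Gamma$. The set of points near which some $\rho_i$ fails to be $\Cs^k$ is closed and contained in $\Zc_\Gamma$, which is null by Sard's theorem. The number of breaks is bounded as in Theorem~\ref{thm:rays}.
\epf

\section{The rays of a generic system} \label{sec:generic}

For $D\in\Mf$, let $Y_i$ be the complement of the basins of the attractors of $u_i$. It is a finite union of stable manifolds of positive codimension. It is compact and nowhere dense, depends upper semicontinuously on $D$, and has arbitrarily small open neighborhoods that are backward invariant under $\Phi_i$.

Consider a ray from $\Lambda$; note that $\Lambda$ is an attractor or a saddle. Let $x_l$ be the point under $z_l$. For $0\le l\le m$, let $O_l$ be the $u_{i_l}$-orbit of $x_{l+1}$, and let $C_l$ be the closure of the backward $u_{i_l}$-orbit of $x_{l+1}$. If $\Lambda$ is a saddle, we enlarge $C_0$ by adding $Y_{i_0}$. The ray is called {\bf good} if it satisfies the following conditions.

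\begin{enumerate}[(R1)]
\item For $1\le l\le m$, the orbit $O_l$ runs from a repeller to an attractor. If $\Lambda$ is a saddle, then $x_1\notin\Lambda$.
\item For $1\le l\le m$, the point $x_l$ lies in $C_{l'}$ only if $l'\in\{l-1,l\}$.
\item If $k\ne i_l$, then $C_l$ contains no zero of $u_k$. There is one exception: if $\Lambda$ is an attracting zero, then $C_1$ contains the zero $x_1$ of $u_{i_0}$.
\item For $1\le l\le m$, we have $H_{i_{l-1}}p_{i_l}(z_l)\ne0$. Also, $z_{m+1}\notin\Sigma_k$ for $k\ne i_m$.
\end{enumerate}

\begin{proposition} \label{prop:generic}
The systems $D$ with the following properties form a residual set $\Gf\subset\Mf$.
\begin{enumerate}[(a)]
\item Condition (T) holds, and (H) holds everywhere.
\item For $k\ne i$, the set $Y_i$ contains no nonconstant arc of an orbit of $u_k$.
\item If a saddle $\Lambda$ lies in a minimal set $\Gamma$, then $W^s(\Lambda)$ meets $\inte\Gamma$.
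\item For each $\Lambda$, the endpoints of good rays from $\Lambda$ are dense among the endpoints of all rays from $\Lambda$.
\end{enumerate}
\end{proposition}

\bpf We may work in an open subset of $\Mf$ on which the critical elements, and compact pieces of their stable and unstable manifolds, vary continuously in the $\Cs^1$ topology. Most of our perturbations are conjugations: we replace each $u_i$ with $(\psi_i)_*u_i$, where the $\psi_i$ are independent diffeomorphisms close to the identity.

\medskip

{\it Step 1: bracket conditions.} Condition (H) holds everywhere for an open dense set of systems \cite{Lobry}. We also require:
\begin{itemize}
\item[(K)] for $j\ne i$ and each critical element $\Lambda$ of $u_i$, the fields $u_i$ and $(\operatorname{ad}u_i)^ku_j$, $k\ge0$, span the tangent space at some point of $\Lambda$.
\end{itemize}
This is an open condition. On a closed orbit, it is achieved by changing the jet of $u_j$ at one point. At a zero $x$, it is achieved by making the eigenvalues of $Du_i(x)$ simple and $u_j(x)$ a cyclic vector. From now on, we assume (H) and (K).

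\medskip

{\it Step 2: simple rays.} Call a ray from a critical element {\it simple} if, for $1\le l\le m$, we have $z_l\notin\Nc^s_{i_l}$, the orbit $O_l$ is not a critical element, and $O_l\ne O_{l'}$ whenever $l'<l$ and $i_{l'}=i_l$. Say that $z_1$ is {\it marked} for the state $i_0$, and that $z_l$ and $z_{l+1}$ are marked for $i_l$. On a simple ray, the points marked for any one state lie over distinct points of $M$.

We claim that for a residual set of systems, all rays from critical elements are simple. This implies (T). Indeed, suppose that such a ray ends in $\Nc_i^s$. If $i=i_m$, then $m\ge1$ by Lemma~\ref{lm:dynamics}, and the ray is not simple. If $i\ne i_m$, one more break extends it to a ray that is not simple.

The systems that have a ray that is not simple form a countable union of closed sets, as one sees by restricting all times and all pieces of invariant manifolds to compact sets. So it suffices to fix $D$ and find arbitrarily small conjugations without such rays.

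Consider a ray of a conjugated system that is not simple and has the least number $m$ of breaks. Pull back each of its pieces by the corresponding $\hat\psi_i$. We obtain the following data, which refer only to the fixed system $D$:
\begin{itemize}
\item a point $\zeta_0'\in N^*W^u(\Lambda)$, with $d-1$ parameters;
\item for $1\le l<m$, a segment of an $H_{i_l}$-orbit in $\Sigma_{i_l}$, from $\zeta_l$ to $\zeta_l'$, that lies over $\{u_{i_l}\ne0\}$, with $2d-1$ parameters;
\item a point $\zeta_m\in N^*Y$, with $d-1$ parameters, where $Y$ is a stable manifold of $u_{i_m}$, a critical element of $u_{i_m}$, or the noncritical orbit under an earlier piece with state $i_m$.
\end{itemize}
These data range over countably many manifolds of dimension $m(2d-1)-1$. They satisfy the $m(2d-1)$ scalar equations
\begin{equation} \label{f:matching}
\hat\psi_{i_{l-1}}(\zeta'_{l-1})=\hat\psi_{i_l}(\zeta_l)\quad\text{in }S^*M,\qquad1\le l\le m .
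\end{equation}
By minimality of $m$, we may restrict attention to the open set of data in which the points belonging to any one state, other than $\zeta_m$, lie over distinct points.

A variation of $\psi_{i_{l-1}}$ near the point under $\zeta'_{l-1}$ moves the left side of the $l$th equation in an arbitrary direction. If $l=m$, it affects nothing else. If $l<m$, it can affect in addition only the right side of the $m$th equation. The derivative of \eqref{f:matching} with respect to $(\psi_i)$ is therefore surjective. By the parametric transversality theorem, \eqref{f:matching} has no solutions for a residual set of $(\psi_i)$. This proves the claim, and (a).

The same reasoning gives (b). If (b) fails for a conjugated system, there are $x\in M$ and a rational $t$ such that the points $\Phi_k^{lt}(x)$, $0\le l\le d$, are distinct and are mapped by $\psi_i^{-1}\psi_k$ into stable manifolds of positive codimension. These are at least $d+1$ independent conditions on $d$ parameters.

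\medskip

{\it Step 3: saddles.} Let $\Lambda$ be a saddle of $u_i$, and let $B$ belong to a countable base of $M$. Let $\Oc$ be the set of systems for which some $\Phi_\ibf^\tbf(B)$ meets $W^s(\Lambda)$. It is open, so a generic $D$ lies on the boundary of none of these sets. It is then enough to prove that $D\in\overline\Oc$ whenever $\Lambda$ and $B$ lie in one minimal set $\Gamma$ of $D$.

Fix $j\ne i$ and a small $\eta>0$, and let $D'$ be obtained by replacing $u_i$ with $u_i-\eta u_j$. Let $\Gamma'$ be the closure of the set of points reachable from $B$ in the system $D'$. By Trotter's formula, $\Gamma'$ is forward invariant under all nonnegative combinations of the fields of $D'$. These include the fields of $D$, so $\Lambda\subset\Gamma\subset\Gamma'$. They also include $(1+c_1)u_i+c_2u_j$ for small $c_1$, $c_2$ of either sign.

By (K), the linearization along $\Lambda$ of this system with controls $c_1$, $c_2$ is controllable. Hence $\inte\Gamma'$ meets $\Lambda$, and by invariance it contains $W^u(\Lambda)$. For small $\eta$, the manifold $W^u(\Lambda)$ meets the stable manifold of the continuation of $\Lambda$, because $W^u(\Lambda)$ and $W^s(\Lambda)$ are transversal. Finally, every $y\in\inte\Gamma'$ is reachable from $B$: by Krener's theorem, it is reachable from all points of an open subset of $\Gamma'$. Thus $D'\in\Oc$, and (c) follows.

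\medskip

{\it Step 4: good rays.} Let $V$ belong to a countable base of $S^*M$, and let $\Oc$ now be the set of systems that have a good ray from $\Lambda$ ending in $V$. This set is open. The ray persists by (R4) and the implicit function theorem, and by (R1) the sets $C_l$ vary upper semicontinuously. As in Step 3, it remains to show that $D\in\overline\Oc$ if $D$ has a simple ray from $\Lambda$ ending in $V$.

Replace each of its $m$ segments with a nearby segment of an $H_{i_l}$-orbit in $\Sigma_{i_l}$, and replace $z_1$, as the end of the tail, with a nearby point of $N^*W^u(\Lambda)$. The points whose orbits run from a repeller to an attractor form an open dense set. So we can arrange that (R1) holds and that orbits with the same state remain distinct. If $\Lambda$ is an attracting zero, we also arrange that the new end of the tail is not an eigencovector of $Du_{i_0}$; by (K), this matrix is not scalar.

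The pieces no longer fit together. Choose points near $z_1,\dots,z_{m+1}$ that lie over pairwise distinct points. Since the original ray is simple, there are $\psi_i$ close to the identity whose lifts carry the ends of the pieces with state $i$ to the chosen points. The conjugated system has a simple ray that satisfies (R1) and has distinct $x_1,\dots,x_{m+1}$.

The remaining conditions are open, and we obtain them one at a time. Each time, we conjugate a single field $u_k$ by a diffeomorphism whose lift fixes the points marked for $k$. This preserves the ray.

Condition (R2) already holds if $i_{l'}\in\{i_{l-1},i_l\}$, by simplicity and (R1). Otherwise, no point over $x_l$ is marked for $i_{l'}$, and we move the nowhere dense set $C_{l'}$ off $x_l$. For (R3), we move the zeros of $u_k$. The only zero under a point marked for its own state is $x_1$, when $\Lambda$ is an attracting zero, and for it (R3) follows from (R2).

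For (R4), write $z_l=(x,\xi)$, $j=i_{l-1}$ and $i=i_l$. Then $u_i(x)\ne0$, and in coordinates
\[
H_jp_i(z_l)=\xi(Du_i\,u_j-Du_j\,u_i).
\]
We conjugate $u_j$ by a diffeomorphism $\psi$ that fixes $x$. If $u_j(x)\ne0$, take $D\psi(x)$ to be the identity. The displayed number then changes by $-\xi(D^2\psi(u_j,u_i))$, which is arbitrary. If $u_j(x)=0$, take $\xi\circ D\psi(x)=\xi$. The number becomes $-\xi(Du_j\,v)$, where $v=D\psi^{-1}u_i$ is any vector of $\ker\xi$ near $u_i(x)$. It can be made nonzero because $\xi$ is not an eigencovector. Lastly, $u_k(x_{m+1})\ne0$ for $k\ne i_m$ by (R3), and a small rotation of this vector gives $z_{m+1}\notin\Sigma_k$. This proves (d).
\epf

\section{Singularities of the densities along rays} \label{sec:singular}

Until Subsection~\ref{ssec:spirals}, we fix $D\in\Gf$, the rates $\lambda_{i,j}$ and a minimal set $\Gamma$. We consider the process on $\Gamma\times S$ with rates $\theta_i\lambda_{i,j}$, where $\theta=(\theta_i)$ consists of smooth nonnegative functions. The operators $P_i$ are formed with these rates.

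\subsection{Dependence on the rates}

Let $\Rr=\int_0^\infty e^{-t}\mathsf P^t\,dt$, where $\mathsf P^t$ is the Markov semigroup. We call $\theta$ {\bf admissible} if there are $c>0$ and a nonempty open set $B\subset\Gamma$ such that
\begin{equation} \label{f:Doeblin}
\Rr^2((x,k),\cdot)\ge c\,\mathrm{vol}|_{B\times S}\qquad\text{for all }(x,k)\in\Gamma\times S .
\end{equation}

\begin{lemma} \label{lm:admissible}
\begin{enumerate}
\item Let $N\subset\Gamma$ be a neighborhood of a point $y$. There is a nonempty open set $B'\subset N$ with the following property. If all $\theta_k$ are positive on $N$, and if $B'\times S$ is visited with positive probability from every point of $\Gamma\times S$, then \eqref{f:Doeblin} holds with $y\in B$. In particular, every positive $\theta$ is admissible.
\item If $\theta$ is admissible, there is a unique invariant probability measure $\rho[\theta]$ on $\Gamma\times S$. The map $\eta\mapsto\rho[\theta+\eta]$ extends to a holomorphic function of complex $\eta$ with small supremum norm, with values in the finite measures. Moreover, $e^{-TP_i}f\to0$ as $T\to\infty$ for every finite signed measure $f$ on $\Gamma$.
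\end{enumerate}
\end{lemma}

\bpf By Krener's theorem for the reversed fields, there is a trajectory in $\inte N$ from some $x'$ to $y=\Phi^\tbf_\ibf(x')$ along which $\tbf\mapsto\Phi_\ibf^\tbf(x')$ is a submersion. This persists for nearby starting points, and after short segments with arbitrary states are added at both ends. A change of variables, as in \cite{BH,BLMZ}, gives $\Rr((x,k),\cdot)\ge c\,\mathrm{vol}|_{B\times S}$ for all $x$ in a neighborhood $B'$ of $x'$, where $B$ is a neighborhood of $y$. Only $c$ depends on $\theta$. The function $\Rr(\cdot,B'\times S)$ is positive and lower semicontinuous, hence bounded below. This proves part 1.

By \eqref{f:Doeblin}, the series $\mathsf Z=\sum_{k\ge1}\Rr^k$ converges on measures of total mass zero, which gives uniqueness. Replacing $\theta$ with $\theta+\eta$ adds to the generator a bounded kernel $\mathsf V_\eta$ that is linear in $\eta$ and annihilates constants. By the resolvent identity, an invariant measure $\rho'$ for $\theta+\eta$ satisfies $\rho'=\rho'\Rr+\rho'\mathsf V_\eta\Rr$. Hence $\rho'=\rho[\theta]+\rho'\mathsf V_\eta\mathsf Z$, and $\rho'=\rho[\theta]\sum_{k\ge0}(\mathsf V_\eta\mathsf Z)^k$ for small $\eta$.

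Finally, \eqref{f:Doeblin} and compactness show that the probability of a switch within some fixed time is bounded below on $\Gamma\times S$. So the total variation of $e^{-TP_i}f$ tends to zero.
\epf

It follows from \eqref{f:Duhamel} that, if $\theta$ is admissible, $f$ and $g$ are finite signed measures on $\Gamma$, and the open set $U$ is backward invariant under $\Phi_i$, then
\begin{equation} \label{f:history}
P_if=g\ \text{ on }U\qquad\Longrightarrow\qquad f=\int_0^\infty e^{-tP_i}g\,dt\ \text{ on }U .
\end{equation}
This is a local form of \cite[Lemma 2]{BHM}.

\begin{lemma} \label{lm:dichotomy}
Let $f_\tau$ be finite complex measures on a manifold that depend holomorphically on $\tau$ near a real interval $J$. Let $V$ be an open set of covector directions. If $\WF(f_\tau)\cap V=\emptyset$ for a set of $\tau\in J$ of positive measure, then $\WF(f_\tau)$ and $\WF(\partial_\tau f_\tau)$ are disjoint from $V$ for all $\tau\in J$.
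\end{lemma}

\bpf We may assume that $J$ is compact. In a chart, let $F_\xi(\tau)=\widehat{\chi f_\tau}(\xi)$, where $\xi$ ranges over a closed cone whose product with $\supp\chi$ lies in $V$. These functions are holomorphic and uniformly bounded on a domain $\Omega\supset J$. Removing sets of small measure, we find a compact set $E\subset J$ of positive length on which $|F_\xi|\le C_N|\xi|^{-N}$ for every $N$.

Such a set is not polar. By the two-constants theorem \cite{Ransford}, on each compact subset of $\Omega$ we have $|F_\xi|\le C(C_N|\xi|^{-N})^c$, with $c>0$ independent of $N$. So $F_\xi$ decays rapidly in $\xi$, locally uniformly in $\Omega$. Cauchy's formula gives the same for $\partial_\tau F_\xi$.
\epf

\subsection{Rates that isolate one ray}

Fix a good ray from $\Lambda\subset\Gamma$. We construct rates for which mass enters a tube around $C_l$, in state $i_l$, only near the break $x_l$. First note that
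\begin{equation} \label{f:noarc}
\text{for $k\ne i_l$, the set $C_l$ contains no nonconstant arc of an orbit of $u_k$.}
\end{equation}
Otherwise, by Baire's theorem and Proposition~\ref{prop:generic}(b), a subarc would lie in one orbit of $u_{i_l}$. All brackets of $u_k$ and $u_{i_l}$ would be tangent to it, contrary to (H).

If $\Lambda$ is an attractor, choose $y\in\inte\Gamma$ in its basin and outside all $C_l$. If $\Lambda$ is a saddle, choose
\[
y_0\in(W^s(\Lambda)\setminus\Lambda)\cap\inte\Gamma\qquad\text{and}\qquad y_1\in\Lambda,
\]
both outside $C_1\cup\dots\cup C_m$. This is possible by Proposition~\ref{prop:generic}(c), \eqref{f:noarc}, (R1) and (R3). Fix also a state $j\ne i_0$. As $y_0\in C_0$, we have $u_j(y_0)\ne0$ by (R3). By \eqref{f:noarc}, there is a small $t>0$ such that $y:=\Phi_j^{-t}(y_0)$ lies in $\inte\Gamma$ and outside all $C_l$. In both cases, let $N\subset\Gamma$ be a compact neighborhood of $y$ disjoint from all $C_l$, and let $B'$ be given by Lemma~\ref{lm:admissible}.

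Let $U_l$ be a small open neighborhood of $C_l$. Except when $l=0$ and $\Lambda$ is an attractor, we take $U_l$ backward invariant under $\Phi_{i_l}$. Arbitrarily small neighborhoods of this kind exist, by (R1) and by the definition of $C_0$. We require that $\overline{U_l}$ avoid $N$ and those of the points $x_1,\dots,x_m,y_0,y_1$ that are not in $C_l$.

For $1\le l\le m$, let $v_l\ge0$ be a bump function that is positive at $x_l$ and supported in $U_{l-1}\cap U_l$. We take the supports so small that they are disjoint and meet no other $\overline{U_{l'}}$. By (R1) and (R4), we may also assume that
\begin{equation} \label{f:once}
\text{over $\supp v_l$, the backward $H_{i_l}$-orbit of $z_{l+1}$ meets $\Sigma_{i_{l-1}}$ only at $z_l$.}
\end{equation}
Let $\vartheta_k\ge0$ be a smooth function whose zero set is $\bigcup_{l:\,i_l\ne k}\overline{U_l}$, and put
\[
\theta^1_k:=\vartheta_k+\sum_{l:\,i_{l-1}=k}v_l,\qquad k\in S .
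\]

\begin{lemma} \label{lm:irreducible}
If the $U_l$ are small enough, then every $\theta$ with $\theta\ge c\,\theta^1$ for some $c>0$ satisfies \eqref{f:Doeblin} with $y\in B$.
\end{lemma}

\bpf All $\theta_k$ are positive on $N$, so we need to show that $B'$ can be reached. Call a switch out of state $k$ {\it free} if it takes place outside $\bigcup_{l:\,i_l\ne k}C_l$. By minimality of $\Gamma$, a switching trajectory leads from any $(x,k)\in\Gamma\times S$ into $B'$. Using \eqref{f:noarc} and (R3), we perturb its switching times one after the other to make all switches free. The only possible exception is a switch out of $i_0$ at $x_1$, when $\Lambda$ is an attracting zero and $m\ge1$.

The same times work for nearby starting points. An exceptional switch can then be postponed until the trajectory, which converges to $x_1$, has entered $\{v_1>0\}$. By compactness, finitely many such families of trajectories cover all starting points. Their free switches take place in compact sets disjoint from the relevant $C_l$. If the $U_l$ are small, all these switches have positive rate.
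\epf

If $\Lambda$ is an attractor, put $\theta^2=\theta^3=0$. If it is a saddle, let $w_0$ and $w_1$ be bump functions at $y_0$ and $y_1$. Their supports are to lie in $U_0$ and to be disjoint from $\overline{U_1},\dots,\overline{U_m}$, and $\supp w_0$ will be shrunk further below. Let $\theta^2$ have the component $w_0$ in state $j$, let $\theta^3$ have the component $w_1$ in state $i_0$, and let all their other components vanish.

For an arbitrary positive $\theta'$, define componentwise
\begin{equation} \label{f:family}
\theta(\tau):=\theta'\cdot(\tau_0+\tau_1\theta^1+\tau_2\theta^2+\tau_3\theta^3),\qquad\tau\in\Tc:=\{\tau\in[0,\infty)^4:\tau_1>0\}.
\end{equation}
All these rates are admissible. If $\tau_0=0$, the components of $f=\rho[\theta(\tau)]$ satisfy
\begin{equation} \label{f:triangular}
P_{i_l}f_{i_l}=b_lf_{i_{l-1}}\ \text{ on }U_l,\qquad P_{i_{l-1}}f_{i_{l-1}}=0\ \text{ near }\supp v_l\qquad(1\le l\le m),
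\end{equation}
where $b_l$ is $v_l$ times a smooth positive function. These equations do not involve $\tau_2$, so $\partial_{\tau_2}\rho[\theta(\tau)]$ satisfies them as well.

\begin{lemma} \label{lm:chain}
Let $\tau_0=0$, and let the finite signed measures $f_k$ on $\Gamma$ satisfy \eqref{f:triangular}. If $z_{m+1}\notin\WF(f_{i_m})$, then $z_1\notin\WF(f_{i_0})$.
\end{lemma}

\bpf Suppose that $z_{l+1}\notin\WF(f_{i_l})$ for some $l\ge1$, and consider the backward $H_{i_l}$-orbit of $z_{l+1}$. By \eqref{f:triangular}, $\WF(b_lf_{i_{l-1}})\subset\Sigma_{i_{l-1}}$. By \eqref{f:once}, this wave front set meets the orbit at most at $z_l$. So \eqref{f:Duhamel} shows that the part of the orbit after $z_l$ is disjoint from $\WF(f_{i_l})$.

Points far back on $O_l$ have backward invariant neighborhoods in $U_l\setminus\supp v_l$, and $f_{i_l}$ vanishes there by \eqref{f:history}. By \eqref{f:Duhamel} again, the part of the orbit before $z_l$ is disjoint from $\WF(f_{i_l})$. Lemma~\ref{lm:branching} with $b'=0$ now gives $z_l\notin\WF(f_{i_{l-1}})$. The lemma follows by descending induction.
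\epf

\subsection{The singularity at the critical element}

\begin{proposition} \label{prop:source}
Let $V$ be an open neighborhood of $z_{m+1}$. For every positive $\theta'$, there is a $\tau\in\Tc$ such that $\WF(\rho_{i_m}[\theta(\tau)])$ meets $V$.
\end{proposition}

\bpf Assume the contrary, and write $i=i_0$. Choose a smooth function $\varphi$ near $x_1$ that vanishes on $W^u(\Lambda)$ and has $d\varphi(x_1)=z_1$. Below, $\chi\ge0$ is a cutoff with small support that equals $1$ near $x_1$. The wave front set of a real distribution is symmetric under $\xi\mapsto-\xi$. Hence, by the rule for wave front sets of pushforwards \cite[Chapter 8]{Hormander},
\begin{equation} \label{f:marginal}
\text{if $f$ is real and $z_1\notin\WF(f)$, then $\varphi_*(\chi f)\in\Cs_c^\infty(\R)$ for small $\supp\chi$.}
\end{equation}

{\it Case 1: $\Lambda$ is an attractor.} Let $B$ be a small ball around $y$. There is a $\beta>0$ such that $\Phi_i^t(B)$ lies within $Ce^{-\beta t}$ of $\Lambda$. Take $\tau=(0,\tau_1,0,0)$, with $\tau_1$ so small that the rate of leaving state $i$ is at most $\beta/2$. By Lemma~\ref{lm:chain} and \eqref{f:marginal}, the measure $\nu=\varphi_*(\chi\rho_i)$ has a bounded density.

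On the other hand, $\rho_i(B)>0$ by Lemma~\ref{lm:irreducible}, and $\rho_i\ge e^{-tP_i}\rho_i$ for all $t\ge0$ by \eqref{f:Duhamel}. There is a $T_1$ such that, for large $T$, every orbit starting in $B$ spends a fixed positive amount of time in $\{\chi=1\}$ during $[T,T+T_1]$. Averaging over this time interval, we obtain
\[
\nu([-Ce^{-\beta T},Ce^{-\beta T}])\ge c\,e^{-\beta T/2}.
\]
This is impossible for a bounded density.

\medskip

{\it Case 2: $\Lambda$ is a saddle.} Here the density may be bounded even for very small rates. We will continue the rate near $\Lambda$ to negative values, and argue as in Landau's theorem on Laplace transforms of positive measures.

Take $\tau=(0,1,0,r)$ with $r\ge0$. Then $P_i\rho_i=0$ on $U_0$, so $\rho_i=0$ on $U_0$ by \eqref{f:history}. Since $w_1$ is supported in $U_0$, uniqueness shows that $\rho$ does not depend on $r$. Let $f^r=\partial_{\tau_2}\rho[\theta(\tau)]$. Differentiating \eqref{f:FP}, we find
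\begin{equation} \label{f:response}
P_if_i^r=g\ \text{ on }U_0,\qquad g:=\theta'_jw_0\lambda_{j,i}\rho_j .
\end{equation}
The positive measure $g$ does not depend on $r$. It dominates a multiple of the volume near $y_0$, because $\rho_j$ does so near $y$ and $\rho_j\ge e^{-tP_j}\rho_j$.

For $x\in\supp w_0$ and $t\ge0$, let $\Theta_0(x,t)$ and $\Theta(x,t)$ be the integrals of $\theta_i'\theta_i^1\lambda_i$ and of $\theta_i'w_1\lambda_i$ along the $u_i$-orbit of $x$ up to time $t$. For $r\in\C$, put
\[
\mathfrak m_r(dx\,dt):=\chi(\Phi_i^tx)\,e^{-\Theta_0(x,t)-r\Theta(x,t)}\,g(dx)\,dt,
\]
and let $\nu_r$ be the image of $\mathfrak m_r$ under $(x,t)\mapsto\varphi(\Phi_i^tx)$. By \eqref{f:response} and \eqref{f:history}, for $r\ge0$ the measure $\mathfrak m_r$ is finite and $\nu_r=\varphi_*(\chi f_i^r)$.

A Morse--Smale flow has a Lyapunov function that decreases strictly outside the critical elements \cite{Meyer}. So an orbit segment that starts and ends close enough to $\Lambda$ stays in a prescribed thin neighborhood of $\Lambda$. Recall that $y_0\in W^s(\Lambda)$ and $x_1\in W^u(\Lambda)$. If $\supp w_0$ and $\supp\chi$ are small, a segment from the first set to the second therefore spends all but a bounded time in that neighborhood. While it is there, it approaches $W^u(\Lambda)$ exponentially, and spends a fixed fraction of its time where $w_1$ is bounded below. Consequently, there are $\beta,C>0$ such that
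\begin{equation} \label{f:passage}
|\varphi(\Phi_i^tx)|\le Ce^{-\beta t}\quad\text{and}\quad\beta t-C\le\Theta(x,t)\le Ct\qquad\text{on }\supp\mathfrak m_r .
\end{equation}

By the inclination lemma, there are $x^{(k)}\to y_0$ and $t_k\to\infty$ with $\Phi_i^{t_k}x^{(k)}\to x_1$. If $C'$ is large, then $\chi(\Phi_i^tx)=1$ on the ball of radius $e^{-C't_k}$ around $(x^{(k)},t_k)$. This ball has $\mathfrak m_0$-measure at least $e^{-C''t_k}$. By \eqref{f:passage}, $\mathfrak m_r$ is infinite for very negative $r$. Thus
\[
r_*:=\inf\{r\in\R:\mathfrak m_r\text{ is finite}\}
\]
is finite, and $\nu_r$ is holomorphic for $\operatorname{Re}r>r_*$.

Our assumption and Lemma~\ref{lm:dichotomy}, applied in the variable $\tau_2$, give $z_{m+1}\notin\WF(f^r_{i_m})$ for all $r\ge0$. By Lemma~\ref{lm:chain}, $z_1\notin\WF(f_i^r)$. Apply \eqref{f:marginal} to a sequence of cutoffs whose supports shrink to $x_1$. For one of these cutoffs, $\nu_r$ is smooth for a set of $r\ge0$ of positive measure. By Lemma~\ref{lm:dichotomy}, $\nu_r$ is then smooth, and so has a bounded density, for every real $r>r_*$.

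Since $\mathfrak m_r$ is positive, \eqref{f:passage} yields
\[
\mathfrak m_r(\{t\ge T\})\le\nu_r([-Ce^{-\beta T},Ce^{-\beta T}])\le C_re^{-\beta T}.
\]
As $\Theta\le Ct$, the measure $\mathfrak m_{r-\beta/(2C)}$ is finite for every $r>r_*$. This contradicts the definition of $r_*$.
\epf

\bpf[Proof of Theorem~\ref{thm:main}] Part 1 is Proposition~\ref{prop:generic}(a). For part 2, it suffices to treat one minimal set $\Gamma$. By Remark~\ref{rm:time}, we may work with $\rho[\theta]$, where $\theta=e^{-g}$.

Let $V$ be a member of a countable base of $S^*M$ that meets $\Wc_\Gamma$. By Proposition~\ref{prop:generic}(d), a good ray from some $\Lambda\subset\Gamma$ ends in $V$. By (R4), its endpoint has an open neighborhood $V'\subset V$ that is disjoint from $\Sigma_k$ for all $k\ne i_m$. Let $\mathcal B$ be the set of $g$ for which $\WF(\rho_{i_m}[e^{-g}])\cap V'=\emptyset$. It is a Borel set, since $\rho[\theta]$ is continuous in $\theta$.

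For any positive $\theta'$, the set of $\tau\in\Tc$ with $\WF(\rho_{i_m}[\theta(\tau)])\cap V'=\emptyset$ has measure zero. Otherwise, in polar coordinates around any point of the convex set $\Tc$, we would find a line that meets this set in positive length. By Lemmas~\ref{lm:admissible} and~\ref{lm:dichotomy}, the set would be all of $\Tc$, contrary to Proposition~\ref{prop:source}. Hence every translate of $\mathcal B$ is null for the image of Lebesgue measure on $[1,2]^4$ under
\[
\tau\mapsto-\ln(\tau_0+\tau_1\theta^1+\tau_2\theta^2+\tau_3\theta^3).
\]
So $\mathcal B$ is shy.

If $g\notin\mathcal B$, there is a point $z\in V'$ with $s(z)<\infty$. By \eqref{f:elliptic}, $s_{i_m}(z)=s(z)$ and $s_k(z)\ge s(z)+1$ for $k\ne i_m$. The rate from $i_m$ to $k$ is positive, so $\bar\rho_k$ has exponent exactly $s(z)$ at $z$, and $s_k(z)=s(z)+1$ by (E3). Thus every $\WF(\rho_k)$ meets $V$. For almost every $g$, this holds for all $V$ at once, and then $\WF(\rho_k)\supset\overline{\Wc_\Gamma}$. Theorem~\ref{thm:smooth} gives the opposite inclusion, and projecting to $M$ gives the singular support.
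\epf

\subsection{Two linear spirals} \label{ssec:spirals}

\mbox{}

\smallskip

\bpf[Proof of Theorem~\ref{thm:spirals}] The fields $u_1-u_2=\alpha$ and $[u_1,u_2]=\alpha^2$ are constant and linearly independent, so (H) holds. The set $\Sigma_1\cap\Sigma_2$ consists of the points $(x,\pm\xi_0)$ with $x$ real, where $\xi_0$ annihilates $\alpha$. On it, $H_1p_2\ne0$. We take $q=2$ and note that exponents are invariant under $\xi\mapsto-\xi$. By \eqref{f:FP}, $\WF(\rho_1)=\WF(\rho_2)$.

A bounded tail lies over the zero of its field. So the breaks of a ray with bounded tail lie over the set $E$ of points obtained from $0$ and $1$ by applying $T_1$ and $T_2$ finitely often. Since $E\subset K$, Theorem~\ref{thm:rays} gives $\ssupp\rho_i\subset\Kc$.

Each $x\in E$ has an address, namely an eventually constant sequence $(k_l)$ in $\{1,2\}$ with
\[
x=\lim_{l\to\infty}T_{k_0}\cdots T_{k_l}(0)=(1+\gamma)\sum_{l\ge0}(k_l-1)(-\gamma)^l .
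\]
The address is unique. If $\gamma<\frac12$, this holds because $T_1K\cap T_2K=\emptyset$. If $\gamma$ is transcendental, it holds because different addresses give different integer polynomials in $\gamma$.

Let $E'$ be the set of real $x$ with $s(x,\xi_0)<\infty$. By Lemma~\ref{lm:tracing}, $E'\subset E$. We first show that $E'$ is not empty. Along the curves $t\mapsto e^{t\bar\alpha}\xi$, the Fourier transform of \eqref{f:FP} is a linear differential equation for $\hat\rho=(\hat\rho_1,\hat\rho_2)$. Its matrix is the sum of a constant matrix and a purely imaginary diagonal one. So $\ln|\hat\rho|$ has a bounded derivative along these curves. As $\hat\rho(0)\ne0$, we get $|\hat\rho(\xi)|\ge c|\xi|^{-C}$ for large $\xi$, and $s$ is finite somewhere. By Lemma~\ref{lm:tracing}, $s$ is finite on a bounded tail. This tail rotates in the fiber over $0$ or $1$ and passes through $\xi_0$.

Next, let $x\in E'$ and $z=(x,\xi_0)$. Let $i$ be the first letter of the address of $x$, and let $j$ be the other state. Then $T_j^{-1}x\notin E$. Hence, for small $t>0$, no ray with bounded tail ends at $\hP_j^{-t}z$, and $s=\infty$ there. By Lemma~\ref{lm:branching}, $s_j(\hP_j^tz)<\infty$. By Lemma~\ref{lm:propagation}, $s_j(z)>s(z)$. Therefore $s_i(z)=s(z)$, and the same lemma gives $s_i(\hP_i^tz)<\infty$.

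For $k=1,2$, the arc $\{\hP_k^tz:0<t<\pi/\omega\}$ avoids $\Sigma_1\cap\Sigma_2$, so $s=s_k$ on it. By Lemma~\ref{lm:propagation} and (E1), $s$ is constant on this arc and finite at its end. Thus $E'$ is invariant under $T_1$ and $T_2$, and so it is dense in $K$. The arcs starting over $E'$ lie in the wave front set. It follows that $\ssupp\rho_i=\Kc$.

If $\gamma<\frac12$, the self-similar set $K$ has dimension $\ln2/\ln(1/\gamma)=\omega\ln2/\pi$. The map $(x,t)\mapsto\Phi_i^t(x)$ on $\R^2$ is a local diffeomorphism wherever $u_i(x)\ne0$, so $\dim\Kc=1+\dim K$.

If $\gamma>\frac12$, then $K=[x_-,x_+]$ with $x_+=1/(1-\gamma)$ and $x_-=-\gamma x_+$. The set $\Kc$ contains the region bounded by the $u_1$-arc from $x_+$ to $x_-$ and the $u_2$-arc from $x_-$ to $x_+$. Since $\det(u_1,u_2)=|\alpha|^2\operatorname{Im}x$, on each arc the other field points inward. The region is forward invariant, so it contains the support of the unique invariant measure.
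\epf

\section{Proof of Lemmas~\ref{lm:gain} and~\ref{lm:branching}} \label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lm:gain}}

By compactness, it is enough to work near one point $z\in Z$, and we may assume that $z$ lies over $\Gamma$. Fix $j\ne i$ and let $f=\lambda_{j,i}\rho_j$. By \eqref{f:FP}, both $f$ and $P_jf$ have exponent greater than $\sigma$ near $z$. Formula \eqref{f:average} with $c(t)=1-t/\delta$ on $[0,\delta]$ gives $f=Q_jP_jf+Q_j'f$, with two $\delta$-averages along $u_j$. This is the identity behind \cite[Lemma 1]{BHM}.

By (E1) and (E4), it now suffices to prove the following. If $a=1$ near $z$, if $\supp a$ and $\delta$ are small, and if $G=Q_iQ_j$ is a product of $\delta$-averages along $u_i$ and $u_j$, then
\[
\|G\Op_h(a)\|_{L^q\to L^q}=O(h^\epsilon).
\]
The norm on $L^1$ is bounded, so by interpolation we may take $q=2$.

By (H), there is an $r\ge1$, depending only on $D$ and $\Gamma$, such that
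\begin{equation} \label{f:bracket}
H_{k_1}\cdots H_{k_l}\,p_k(z)\ne0\qquad\text{for some $l\le r$ and $k,k_1,\dots,k_l\in\{i,j\}$.}
\end{equation}
Let $v=\Op_h(a)v_0$ with $\|v_0\|_2\le1$. Jensen's inequality for the spectral measure of $G^*G$ gives
\begin{equation} \label{f:Jensen}
\|Gv\|^{2(r+1)}\le C\langle(G^*G)^{r+1}v,v\rangle\le C\|Q_iQ_j(G^*G)^rv\| .
\end{equation}

Up to an error $O(h^\infty)$, we can insert $\Op_h(b)$ between the first two factors on the right, where $b\in\Cs_c^\infty$ equals $1$ on a large enough set. Let $\chi\in\Cs_c^\infty((-1,1))$ equal $1$ near $0$, and write
\[
b=e+h^{-1/4}(p_ie_1+p_je_2),\qquad e:=b\,\chi(h^{-1/4}p_i)\,\chi(h^{-1/4}p_j).
\]
The symbols $e$, $e_1$, $e_2$ belong to the class $S_{1/4}$, in which each derivative costs at most $h^{-1/4}$. Up to errors $O(h^{3/4})$, the operators $\Op_h(p_ie_1)$ and $\Op_h(p_je_2)$ are constant multiples of $hP_i\Op_h(e_1)$ and $\Op_h(e_2)hP_j$. Since $Q_iP_i$ and $P_jQ_j$ are bounded by \eqref{f:average}, the terms with $e_1$ and $e_2$ contribute $O(h^{1/2})$ to \eqref{f:Jensen}.

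For the remaining term, write $Q_j(G^*G)^r=\int G_\tbf\,d\tbf$, with $\tbf\in[-\delta,\delta]^{4r+1}$. Here $G_\tbf$ is a weighted pushforward under a composition $\Phi^\tbf$ of flows, whose states are $r$ copies of $(j,i,i,j)$ followed by $j$. By the Cauchy--Schwarz inequality and the change of variables formula in $S_{1/4}$,
\[
\Bigl\|\Op_h(e)\int G_\tbf v\,d\tbf\Bigr\|^2\le C\int\|\Op_h(e)G_\tbf v\|^2\,d\tbf=C\langle\Op_h(\bar e)v_0,v_0\rangle+O(h^{1/2}),
\]
where $\bar e\in S_{1/4}$ satisfies $0\le\bar e\le C|a|^2\int|e\circ\hP^\tbf|^2\,d\tbf$.

The sequence of states contains $(k_1,\dots,k_l)$ as a subsequence. So the number in \eqref{f:bracket} is a partial derivative of order $l$ of $\tbf\mapsto p_k(\hP^\tbf z)$ at $\tbf=0$. Hence some directional derivative of order $l$ is nonzero. It stays bounded away from zero for all $\tbf$ in the cube and all starting points in $\supp a$. By van der Corput's estimate for sublevel sets, the set of $\tbf$ with $|p_k\circ\hP^\tbf|\le h^{1/4}$ has measure $O(h^{1/(4r)})$. Therefore
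\[
\|\Op_h(\bar e)\|\le C\sup|\bar e|+O(h^{1/4})=O(h^{1/(4r)}).
\]
By \eqref{f:Jensen}, $\|Gv\|=O(h^{1/(16r(r+1))})$.
\epf

\subsection{Proof of Lemma~\ref{lm:branching}}

Take $q=2$, and work in a chart with the Weyl quantization. Let $V$ be a neighborhood of the two points $\hP_i^{\pm t}z$, and put $\sigma=\inf_Vs_f$. We show that $s_f\ge\sigma$ on a neighborhood of $z$. Since $g=b^{-1}P_if$, this implies both statements.

Near $x$, we have $Ff=0$ with $F:=-h^2(bP_jb^{-1}P_i-bb')$. Put $\varkappa:=H_jp_i=-H_ip_j$. By the composition formula, $F=F_1+\sqrt{-1}\,hF_2$, where $F_1$ and $F_2$ are symmetric and have principal symbols
\[
p_ip_j\qquad\text{and}\qquad-\tfrac12\varkappa+O(|p_i|+|p_j|).
\]
Outside $\Sigma_i\cup\Sigma_j$, the operator $F$ is elliptic. On $\Sigma_i\setminus\Sigma_j$, H\"ormander's theorem on propagation of singularities \cite[Section 26.1]{Hormander} shows that $s_f$ is constant along arcs of $H_i$-orbits. These orbits cross $\Sigma_j$ transversally near $z$. So there is a neighborhood $V'$ of $z$ in $T^*M$ such that
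\begin{equation} \label{f:off}
s_f\ge\sigma\qquad\text{on }V'\cap\{p_j\ne0\}.
\end{equation}

Choose coordinates $w$ on $\{p_i=p_j=0\}\subset T^*M$ centered at $z$. Extend them to $\{p_i=0\}$ so that $H_iw=0$, and to $\{p_j=0\}$ so that $H_jw=0$. These two hypersurfaces are transversal, so $w$ extends smoothly to a neighborhood of $z$. Then $(p_i,p_j,w)$ are coordinates, and both $p_iH_jw$ and $p_jH_iw$ are smooth multiples of $p_ip_j$.

Let $a=\chi(p_i)\chi(p_j)\chi(|w|)$ and $e=a^2$, where $\chi$ is even, nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and has small support. Up to an error $O(h^\infty)$,
\[
\frac{\sqrt{-1}}h\bigl\langle(\Op_h(e)F-F^*\Op_h(e))f,f\bigr\rangle=0 .
\]
The principal symbol of the operator in this identity, including the factor in front, is $(\varkappa+O(|p_i|+|p_j|))e-p_iH_je-p_jH_ie$. In our coordinates, it equals
\[
\varkappa\Bigl[\bigl(1+O(|p_i|+|p_j|)\bigr)e-p_i\partial_{p_i}e\Bigr]+\varkappa\,p_j\partial_{p_j}e+p_ip_je',
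\]
with $e'$ supported in $\supp a$. The expression in square brackets is at least $e/2$, because $p_i\partial_{p_i}e\le0$. The second term is supported where \eqref{f:off} applies. The quantization of the third term is $\Op_h(e')F+O(h)$.

Suppose that $s_f>\sigma'$ on $\supp a$. All lower order terms are microlocalized in $\supp a$, and $\varkappa$ has a fixed sign there. So the sharp G\aa rding inequality gives
\[
\|\Op_h(a)f\|^2\le Ch^{2\sigma'+1}+Ch^{2\sigma''}\qquad\text{for every }\sigma''<\sigma .
\]
Hence $s_f\ge\min\{\sigma'+\frac12,\sigma\}$ wherever $a\ne0$. We start from a very negative $\sigma'$ and iterate, using functions $\chi$ with shrinking supports that all equal $1$ on a fixed interval. This gives $s_f\ge\sigma$ near $z$.
\epf

\end{document}
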